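# A Strong Electroweak Phase Transition Throughout the Universe, with a LISA Signal, from a $\mathbb Z_2$-Symmetric Spectator Scalar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu recently proposed that a spectator scalar in the electroweak gauge kinetic terms makes the electroweak transition first order in 51–82% of space, with an unobservable gravitational-wave signal. We show that a much stronger result follows if the spectator also multiplies the Higgs kinetic term. This weakens the Higgs quartic and the top loop by the same factor, so that $W$ and $Z$ loops control the transition. The transition is then first order in all but a fraction $10^{-40}$ of space, and it satisfies the lattice criterion for preserving baryon number. It can also be supercooled. A benchmark with $\alpha\simeq1.4$ and $\beta/H\simeq620$ gives $\Omega_{\rm GW}h^2\simeq5\times10^{-12}$ at 6 mHz, nine orders of magnitude above the earlier prediction and within the instrumental reach of LISA. We include the force that the plasma exerts on the spectator. The field restores the Standard Model before nucleosynthesis and can be the dark matter with a scale-invariant primordial spectrum.

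## 1 Introduction

In the Standard Model (SM), electroweak symmetry breaks through a crossover [1]. A first-order electroweak phase transition (EWPT) would provide the departure from equilibrium needed for baryogenesis, and could leave gravitational waves (GWs) in the LISA band [2]. Most models achieve this with new weak-scale particles, although these can be hard to see at colliders [3].

An alternative is that the SM couplings were different at early times. Varying Yukawa couplings were studied in [4]. Varying gauge couplings, together with an $|H|^6$ operator, were studied in [5]. Calmet suggested that a smaller Higgs quartic in the past could give a LISA signal [6]. Lowering the quartic alone is not enough for baryogenesis, however, because the top loop keeps the transition too weak for every Higgs mass [1].

Related work treats light scalars coupled to the Higgs mass [7] and kinetic portals to weak-scale singlets [8]. Moduli and frozen spectators have also been used to modify transitions in dark sectors [9, 10].

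The closest work is that of Lu [11]. There, non-Gaussian inflationary fluctuations of a $\mathbb Z_2$-odd scalar raise $g^2$ and $g'^2$ by a factor of about seven, and the same scalar is the dark matter (DM). The benchmarks have a first-order volume fraction $f_{\rm FOPT}=0.51$–$0.82$, strength $\alpha\simeq3\times10^{-3}$ and inverse duration $\beta/H\simeq5700$. Isocurvature limits force a specially peaked primordial spectrum. We find two further difficulties: these benchmarks fail the sphaleron criterion, and the plasma does not leave their spectator frozen.

In this work we address all of these points. The main new ingredient is a spectator-dependent Higgs kinetic term. It temporarily turns the SM into a theory with small quartic and top couplings, like those of the early literature on radiative symmetry breaking [12]. We also replace the non-Gaussian tail by a large homogeneous displacement in a steep potential. We are not aware of an earlier model in which one gravitationally coupled field gives a baryon-preserving EWPT, a LISA signal and the DM. All our numbers follow from the closed formulas below.

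Section 2 defines the model, and Section 3 establishes the strength of the transition. Section 4 follows the spectator from inflation to today. Sections 5 and 6 treat nucleation and GWs, and Section 7 concludes. Two appendices contain the thermal calculations.

## 2 Model construction

### 2.1 Field-dependent effective couplings

We take a real singlet $s$, odd under $\mathbb Z_2$, with

$$
\mathcal L\supset\frac12(\partial s)^2-U(s)-\frac{W^a_{\mu\nu}W^{a\mu\nu}+B_{\mu\nu}B^{\mu\nu}}{4K(s)}+Z(s)|D_\mu H|^2-\lambda\Big(|H|^2-\frac{v^2}{2}\Big)^2-\big(y\,\bar Q\tilde Ht_R+{\rm h.c.}\big).\tag{1}
$$

The three functions are

$$
K=1+(k-1)u,\qquad Z=1+(z-1)u,\qquad U=\tfrac12m_s^2s^2+U_0w,\tag{2}
$$

where $w=(s/\Lambda)^8$ and $u=w/(1+w)$. The SM is recovered at $s=0$. For $|s|\gg\Lambda$ the couplings reach a plateau with $K=k$ and $Z=z$. The plateau of [11] corresponds to $z=1$ and $k\simeq7$. As in [11], $s$ is minimally coupled to gravity and does not couple to the inflaton.

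On the plateau, canonical normalisation gives

$$
(g^2,g'^2)\to k\,(g^2,g'^2),\qquad y^2\to \frac{y^2}{z},\qquad \lambda\to\frac{\lambda}{z^2},\qquad v^2\to v_z^2=zv^2.\tag{3}
$$

Both $\lambda$ and $y^4$ fall as $z^{-2}$, which removes the obstruction from the top loop. Fermion masses and the depth $\lambda v^4/4$ of the vacuum are unchanged. The squared $W$ and $Z$ masses grow by the factor

$$\zeta\equiv kz .$$

### 2.2 Zero-temperature potential

We use $g=0.65$, $g'=0.35$, $y=0.94$, $v=246$ GeV and $m_h=125$ GeV, and write $g_Z^2=g^2+g'^2$. For the canonical Higgs field $h$, the one-loop potential with its minimum at $v_z$ is, up to a constant,

$$
V_0=-\frac{\mu^2}{2}h^2+\frac{\mu^2}{4v_z^2}h^4+Bh^4\Big(\ln\frac{h^2}{v_z^2}-\frac12\Big),\qquad B=k^2B_g-\frac{B_t}{z^2},\tag{4}
$$

$$
B_g=\frac{3(2g^4+g_Z^4)}{1024\pi^2}=1.941\times10^{-4},\qquad B_t=\frac{3y^4}{64\pi^2}=3.708\times10^{-3}.
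$$

We omit scalar loops, which are about 1% of the gauge loops or less for $z\ge4$. The depth of the minimum is $\epsilon=\mu^2v_z^2/4+Bv_z^4/2$. In the SM,

$$
\epsilon=\tfrac18m_h^2v^2+\tfrac12(B_t-B_g)v^4=1.246\times10^8\ {\rm GeV}^4.\tag{5}
$$

The counterterms depend on $s$, so renormalisation conditions are part of the definition of the model. We keep three tree-level properties for every $s$: the minimum lies at $\sqrt Z\,v$, its depth is (5), and its energy is $U(s)$. Solving the depth condition gives

$$
\mu^2=\frac{2B_gv^2}{z}(\zeta_c^2-\zeta^2)=\frac{23.5\ {\rm GeV}^2}{z}\,(369.7-\zeta^2),\qquad \zeta_c^2=\frac{2\epsilon/v^4+B_t}{B_g}.\tag{6}
$$

As $\zeta$ approaches $\zeta_c=19.2$, the tachyonic mass at the origin vanishes while the vacuum energy stays fixed. This is the origin of the supercooling. We work in the region

$$
\mathcal R:\qquad 1\le k\le2,\qquad z\ge4,\qquad kz\le18 .\tag{7}
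$$

### 2.3 Finite-temperature effective potential

The resummed high-temperature potential is [13]

$$
V=\tfrac12(DT^2-\mu^2)h^2-ETh^3+\tfrac14(\lambda_T-\delta\lambda)h^4 .\tag{8}
$$

Here

$$
D=0.0869\,k-0.0233\,k^{3/2}+\frac{0.221}{z},\qquad \delta\lambda=1.97\times10^{-3}k^{3/2},\tag{9}
$$

$$
E=\frac{2g^3+g_Z^3}{48\pi}\,k^{3/2}=6.31\times10^{-3}k^{3/2}.\tag{10}
$$

The first and last terms of $D$ are $k(3g^2+g'^2)/16$ and $y^2/4z$. The middle term and $\delta\lambda$ come from the Debye-screened temporal gauge fields (Appendix A). The thermal quartic is

$$
\lambda_T=\frac{\mu^2}{v_z^2}+4B+4k^2B_g\ln\frac{a_BT^2}{\zeta m_V^2}-\frac{4B_t}{z^2}\ln\frac{a_FT^2}{m_t^2},\tag{11}
$$

with $\ln a_B=3.91$, $\ln a_F=1.14$ and $m_t=yv/\sqrt2$. The mass $m_V=84.7$ GeV is the geometric mean of the SM values of $m_W$ and $m_Z$, with weights $2m_W^4$ and $m_Z^4$. Equation (8) contains no Goldstone loops and is gauge independent at this order [14].

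## 3 Conditions for a strong first-order phase transition

### 3.1 Criterion

The transition is governed by the ratio $x=\lambda_3/g_3^2$ of the three-dimensional effective theory. Lattice simulations show that it is first order for $x<0.098$, and that baryon number is preserved inside the bubbles for $x\lesssim0.025$ [15].

The matching calculation of [11] gives $x=0.055$–$0.065$, which meets the first condition but not the second. That paper also quotes $x=0.020$–$0.026$, obtained by rescaling an assumed SM value of $0.17$. The SM value is instead close to $0.3$ [15]. Nor is $v_c/T_c\simeq1.1$ sufficient there, because the sphaleron energy scales as $v_c/(\sqrt k\,g)$.

In our model $x=(\lambda_T-\delta\lambda)/(kg^2)$. With $L=\ln(T/100\,{\rm GeV})$, Eqs. (6) and (11) give

$$
x=\frac{0.299-0.070L}{kz^2}+1.84\times10^{-3}\,k\,(4.74+2L-\ln kz)-4.66\times10^{-3}\sqrt k .\tag{12}
$$

As a check, $k=z=1$ and $T=160$ GeV give $x=0.27$, within 10% of the SM value.

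**Throughout $\mathcal R$, and for $30\le T/{\rm GeV}\le170$, Eq. (12) satisfies $x<0.022$.** To see this, note first that $x$ decreases with $z$, so we may set $z=4$. It is then linear in $L$. It is also convex in $k$, since

$$\partial_k^2x>\frac{0.032}{k^3}-\frac{1.84\times10^{-3}}{k}>0\qquad(k\le2).$$

Its maximum therefore lies at a corner of the $(k,L)$ rectangle. The corner values are $0.0211$ and $0.0198$ for $k=1$, and $0.0064$ and $0.0153$ for $k=2$. Section 5.2 shows that the transition occurs in this temperature range.

The lattice threshold assumes the SM gauge coupling. The sphaleron prefactor scales roughly as $g^{10}$, which tightens the threshold by about 10% at $k=2$, where the margin is largest.

For $x\lesssim0.01$ the broken phase begins to leave the range of the effective theory, so we give a direct argument. At a minimum with $V\le V(0)=0$ we have $hV'-2V\ge0$. The full temporal contribution is concave in $h^2$ and contributes negatively to this combination. Hence $h/T\ge2E/\lambda_T$. With $E_{\rm sph}\ge1.52\times4\pi h/(\sqrt k\,g)$ [16],

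$$
\frac{E_{\rm sph}}{T}\ge\frac{0.88}{x+4.66\times10^{-3}\sqrt k}>50 .\tag{13}
$$

If the minimum lies beyond the high-temperature range, then $m_W\gtrsim2T$ and $E_{\rm sph}/T\gtrsim90$. Both values exceed the usual requirement of about 40–45.

### 3.2 Perturbativity

In $\mathcal R$ the expansion parameter $kg^2/4\pi$ is at most $0.067$, compared with $0.22$–$0.28$ for the benchmarks of [11]. The Yukawa and quartic couplings are smaller than in the SM. In particular, $k=1$ and $z\ge4$ gives a strong transition with no coupling larger than its SM value.

## 4 Spectator evolution from inflation

### 4.1 Evolution in the plasma

The free energy $F$ of the plasma depends on the couplings, so it acts as a potential for $s$ [17]. With $N=\ln a$,

$$
\frac{d^2s}{dN^2}+\Big(3+\frac{d\ln H}{dN}\Big)\frac{ds}{dN}=-\frac{\partial_s(U+F)}{H^2}.\tag{14}
$$

This force is omitted in [11]. In that model $K\simeq k-k(k-1)\Lambda^2/s^2$ at large $s$, and $F\supset0.106\,KT^4$ (Appendix B). At leading order,

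$$
\frac{|\partial_sF|}{sH^2}\simeq0.018\,k(k-1)\frac{\Lambda^2M_P^2}{s^4},\qquad M_P=2.44\times10^{18}\ {\rm GeV}.\tag{15}
$$

The representative benchmark of [11] has $k=6.7$, $\Lambda=10^8$ GeV and $s_{\rm rms}\simeq7\times10^{11}$ GeV. The ratio (15) then exceeds $10^5$, whereas a frozen field requires it to be small.

We therefore use a much larger field range:

$$
\Lambda=0.1M_P,\qquad s_0=0.4M_P,\qquad T_1=10\ {\rm GeV}.\tag{16}
$$

Here $s_0$ is the mean of $s$ over our Universe after inflation. The temperature $T_1$ fixes $U_0$ through $m_1=3H(T_1)$, where $m_1^2=U'(s_0)/s_0$. This gives $U_0\simeq0.3\ {\rm GeV}^4$.

**A field that starts at rest within 3% of $s_0$ stays within 10% of $s_0$ until the EWPT is complete.** The friction coefficient in (14) is at least one. Integrating twice therefore gives

$$
|\Delta s|\le\int dN\,\frac{|\partial_s(U+F)|}{H^2}.\tag{17}
$$

We integrate until the total energy density $\rho$ falls to $10^8\ {\rm GeV}^4$. This is less than $\epsilon$, so the transition has ended by then. While $s$ remains in the 10% interval, the two forces are bounded as follows.

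- **Plasma.** We have $w\ge3.6^8=2.8\times10^4$, $du/ds\le8/(sw)$ and $T^4/H^2\le0.11M_P^2$. Appendix B gives $|\partial_uF|<T^4$. Over 32 e-folds of radiation domination the displacement is below $0.01s_0$.
- **Vacuum potential.** The integral $\int dN/\rho$ is $\ln(1+\epsilon/\rho_{\rm rad})/4\epsilon$ up to the transition, with $\epsilon/\rho_{\rm rad}<4.4$ for $T>30$ GeV. The later evolution adds about $2.5\times10^{-9}\,{\rm GeV}^{-4}$, so the total is below $10^{-8}\,{\rm GeV}^{-4}$. With $\rho(T_1)=2.8\times10^5\,{\rm GeV}^4$, the displacement is at most $9(1.1)^7\rho(T_1)\,s_0\int dN/\rho<0.05s_0$.

The total excursion from $s_0$ is below 9%, so the field cannot leave the interval. Thus $1-u<4\times10^{-5}$ during the transition, and the plateau couplings apply.

### 4.2 Oscillating dark matter

At $T_1$ the spectator carries a fraction $\tfrac38(s_0/M_P)^2=0.06$ of the energy. In a quadratic potential it would overclose the Universe. A steep potential avoids this, as in models of early dark energy [18]. For oscillations in $U\propto s^8$ [19],

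$$
s\propto a^{-3/5},\qquad \rho_s\propto a^{-24/5},\qquad m_{\rm eff}\propto a^{-9/5}.\tag{18}
$$

The plasma is a small correction during this stage. Below 10 GeV its free energy varies with $s$ by about $0.03T^4$ or less (Appendix B). In comparison, $\rho_s\gtrsim0.2T^4$ until the amplitude falls to $\Lambda$. After that both potentials are proportional to $w$, and the thermal one decays as $T^4$.

At $T=1$ MeV, Eq. (18) gives $w\lesssim10^{-17}$ and $\rho_s/\rho\sim10^{-5}$. Nucleosynthesis is therefore standard, and laboratory effects today are negligible.

The comoving adiabatic invariant is conserved when the mass term takes over. We write its value at $T_1$ as a number density $n_s=Cm_1s_0^2$. Matching suddenly at $3H=m_1$ gives

$$C=\frac1\pi\int_0^1\sqrt{1-t^8}\,dt\simeq0.3 .$$

The ratio of $n_s$ to the entropy density is $0.244\,Cs_0^2/(M_PT_1)$. The observed DM density requires $m_s$ times this ratio to equal $0.44$ eV. Hence

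$$
\Omega_sh^2\simeq0.12\,\Big(\frac{C}{0.3}\Big)\Big(\frac{m_s}{1.5\times10^{-16}\,{\rm eV}}\Big)\Big(\frac{s_0}{0.4M_P}\Big)^2\Big(\frac{10\ {\rm GeV}}{T_1}\Big).\tag{19}
$$

The coefficient $C$ is uncertain by a factor of order one. This only rescales $m_s$, which plays no role in the EWPT.

During the anharmonic stage $m_{\rm eff}/H$ grows as $a^{1/5}$, from 3 to about 30. The field completes only about fifteen oscillations in this time, so we do not expect parametric resonance to fragment it.

### 4.3 Isocurvature constraints

In the $s^8$ potential $m_1\propto s_0^3$, and the scale factor at the onset of oscillations obeys $a_1\propto m_1^{-1/2}$. Therefore $n_sa_1^3\propto s_0^{1/2}$. Up to the order-one corrections just mentioned, a scale-invariant spectrum gives

$$
P_{\rm iso}=\Big(\frac{H_{\rm inf}}{4\pi s_0}\Big)^2 .\tag{20}
$$

The Planck limit $P_{\rm iso}<8.3\times10^{-11}$ becomes $H_{\rm inf}\lesssim10^{14}$ GeV. This is weaker than the tensor bound $H_{\rm inf}<4.7\times10^{13}$ GeV [20], so no peak in the spectrum is needed.

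## 5 Bubble nucleation

### 5.1 Thermal nucleation rate

The rate per unit volume is $\Gamma\simeq T^4e^{-S}$. For the potential (8), the bounce action is [13]

$$
S=\frac{4.85\,\hat m^3}{E^2}\,\varphi(\eta),\qquad \hat m^2=D-\frac{\mu^2}{T^2},\qquad \eta=\frac{kg^2x\,\hat m^2}{2E^2}.\tag{21}
$$

The function $\varphi$ is known from fits to the exact bounce:

$$
\varphi=\begin{cases}1+\dfrac\eta4\Big[1+\dfrac{2.4}{1-\eta}+\dfrac{0.26}{(1-\eta)^2}\Big],&0\le\eta\le0.95,\\[2mm] (1-\eta)^{-1},&-0.35\le\eta\le0 .\end{cases}\tag{22}
$$

The first line is Eq. (27) of [13]. The second agrees with Eq. (12) of [21] to 3%. A negative quartic in (8) does not signal an instability, since the full potential turns upward at $v_z$.

### 5.2 Percolation temperature

The action vanishes at $T_0=\mu/\sqrt D\gtrsim28$ GeV, so the transition completes everywhere in $\mathcal R$. Percolation occurs when $8\pi v_w^3\Gamma/\beta^4=0.34$. For fast walls this means $S=4\ln(T/\beta)+4.3\simeq125$.

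Setting $S=125$ in (21) gives three algebraic equations for the percolation temperature $T_*$:

$$
\eta\,\varphi^{2/3}=54\,x(T_*),\qquad \hat m^2=0.0102\,k^2\varphi^{-2/3},\qquad T_*^2=\frac{\mu^2}{D-\hat m^2}.\tag{23}
$$

The smallest values of $x$ and $T_*$ occur at $\zeta=18$, where $x>-0.005$ and $T_*>30$ GeV. It follows that $\hat m^2<0.0125k^2$, so $D-\hat m^2>0.051+0.221/z$. Equation (6) then gives $T_*<145$ GeV. This confirms the range assumed in Section 3.1.

The high-temperature expansion only needs to hold inside the critical bubble. For $\eta\le0$ the central field is no larger than its pure-cubic value, $h/T\simeq1.4\,\hat m^2/E$. For the benchmarks below this gives $m_W/T\lesssim0.85k$, well inside the radius of convergence $2\pi$. The omitted $h^6$ term is below 1% of the cubic term.

### 5.3 First-order volume fraction

We allow the same non-Gaussian fluctuations as [11], now around $s_0$:

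$$
s=s_0+\sigma\Big(\xi+\tfrac12f_{\rm NL}\,\xi|\xi|\Big),\qquad \xi\sim\mathcal N(0,1),\qquad f_{\rm NL}=5 .
$$

Sixty e-folds at the largest allowed Hubble rate give $\sigma=\sqrt{60}\,H_{\rm inf}/2\pi<5.8\times10^{13}$ GeV. By Section 4.1, a region can miss the plateau only if $|s-s_0|>0.03s_0>500\sigma$. This requires $|\xi|>13.9$. The Gaussian tail bound gives

$$
1-f_{\rm FOPT}<e^{-13.9^2/2}<10^{-40}.\tag{24}
$$

Gaussian fluctuations give a smaller number, so the mechanism does not rely on non-Gaussianity.

## 6 Stochastic gravitational wave background

### 6.1 Phase transition parameters

**Strength.** We define $\alpha$ as the jump in $(\rho-3p)/4$ divided by $\rho_{\rm rad}=35.1\,T_*^4$. Each massive degree of freedom contributes less than $0.065T^4$ to $\rho-3p$. The 22 heavy states therefore change $\alpha$ by at most $0.01$, and

$$
\alpha\simeq\frac{\epsilon}{35.1\,T_*^4}=\Big(\frac{43.4\ {\rm GeV}}{T_*}\Big)^4 .\tag{25}
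$$

**Inverse duration.** Let $q=D/\hat m^2-1$. Then $d\ln\hat m/d\ln T=q$, and $d\lambda_T/d\ln T=8B$. Differentiating (21) for $\eta\le0$ gives

$$
\frac\beta H=\frac{dS}{d\ln T}=\frac{S}{1-\eta}\Big[(3-\eta)\,q+\frac{4B\hat m^2}{E^2}\Big].\tag{26}
$$

The two kinetic functions thus play different roles. Raising $z$ lowers $T_*$ and increases $\alpha$. Raising $k$ lowers $q$ and lengthens the transition.

**Wall velocity.** The leading friction on an ultrarelativistic wall is [22]

$$
P=\frac{T_*^2}{24}\big(6m_W^2+3m_Z^2+6m_t^2\big)=\frac{T_*^2}{24}\big(6.3\times10^4\zeta+1.6\times10^5\big)\,{\rm GeV}^2 .\tag{27}
$$

For $T_*<48$ GeV this is less than $\epsilon$ throughout $\mathcal R$, so we take $v_w\simeq1$. Transition radiation limits the Lorentz factor [22], and the released energy goes into the fluid.

### 6.2 Gravitational waves

We use the same sound-wave template as [11], taken from [2, 23], with $g_*\simeq100$:

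$$
\Omega_{\rm GW}h^2=2.65\times10^{-6}\,\frac H\beta\,v_w\,\mathcal K^2\,\Upsilon\,\Big(\frac f{f_p}\Big)^3\Big(\frac{7}{4+3f^2/f_p^2}\Big)^{7/2},\tag{28}
$$

$$
f_p=\frac{1.9\times10^{-5}\,{\rm Hz}}{v_w}\,\frac\beta H\,\frac{T_{\rm reh}}{100\ {\rm GeV}},\qquad 
\mathcal K=\frac{\alpha}{1+\alpha}\cdot\frac{\alpha}{0.73+0.083\sqrt\alpha+\alpha}.
$$

The finite lifetime of the source enters through $\Upsilon=1-(1+2H\tau)^{-1/2}$, with $\tau=(8\pi)^{1/3}v_w/(\beta\sqrt{3\mathcal K/4})$.

Table 1 lists two benchmarks with $T_*=40$ GeV, which can be checked by substitution into (6), (12) and (23). Both have $\mathcal K=0.36$ and reheat to $T_{\rm reh}\simeq52$ GeV. At that temperature $m_W/T>6$, so sphalerons remain inactive.

| | Ref. [11] | A | B |
|---|---|---|---|
| $k$ | 7.1 | 1 | 2 |
| $z$ | 1 | 17.14 | 8.92 |
| $T_*$ [GeV] | 154 | 40 | 40 |
| $x$ | $\approx0.06$ | $-0.0033$ | $-0.0042$ |
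| $\eta$ | | $-0.20$ | $-0.27$ |
| $\hat m^2$ | | 0.0115 | 0.0477 |
| $D$ | | 0.0764 | 0.1325 |
| $f_{\rm FOPT}$ | 0.82 | 1 | 1 |
| $\alpha$ | 0.0033 | 1.38 | 1.38 |
| $\beta/H$ | 5500 | 1900 | 620 |
| $f_p$ [mHz] | 260 | 19 | 6.0 |
| peak $\Omega_{\rm GW}h^2$ | $5\times10^{-21}$ | $5\times10^{-13}$ | $5\times10^{-12}$ |

*Table 1. The first column is the strongest benchmark of [11], with its spectrum evaluated from (28) at that paper's upper value $v_w=0.62$.*

To assess detection we use the LISA instrument noise $S_n$ of [24] and define $\Omega_n=4\pi^2f^3S_n/3H_0^2$. At $f=(3,4,5,6)$ mHz,

$$
\Omega_nh^2\simeq(1.0,\,1.5,\,2.4,\,3.8)\times10^{-11},\qquad \Omega_{\rm GW}^{\rm B}h^2\simeq(2.5,\,3.9,\,4.8,\,5.1)\times10^{-12}.
$$

Three years of data in this band alone give

$$
{\rm SNR}=\Big[t_{\rm obs}\int df\,(\Omega_{\rm GW}/\Omega_n)^2\Big]^{1/2}\simeq120 .\tag{29}
$$

Appendix A estimates that $\beta/H$ is uncertain by a factor of about 1.5. The template is uncertain by a further factor of a few at $\alpha\sim1$. Even a tenfold reduction in amplitude leaves ${\rm SNR}>10$. Equation (29) does not include astrophysical foregrounds, which must be separated from the signal.

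## 7 Conclusions and discussions

A spectator in the Higgs kinetic term gives a first-order EWPT in essentially all of space. Throughout the region (7) the transition meets the sphaleron criterion at weak coupling. Near the upper edge of that region it is supercooled, and doubling $g^2$ and $g'^2$ moves the signal into the most sensitive band of LISA. Relative to [11], $\alpha$ is about 400 times larger and the GW amplitude about $10^9$ times larger. The spectator stays frozen when the plasma force is included, and it can be the DM without a peaked spectrum.

The construction has three limitations.

1. **Tuning.** The model is an effective theory, and the conditions of Section 2.2 tune the Higgs potential and the vacuum energy as functions of $s$. The flat spectator potential of [11] needs a tuning of the same kind. SM loops generate only functions of $w$, so they induce no $s^2$, $s^4$ or $s^6$ term. We have not given a Planck-scale completion that forbids such terms.
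2. **Range of the large signal.** The supercooled regime needs $kz$ within about 10% of $\zeta_c$. The strong transition itself holds throughout (7).
3. **Baryogenesis.** We have shown that an asymmetry would survive, but have not generated one. That requires new CP violation, and the fast walls of benchmarks A and B disfavour the usual diffusive mechanism.

A LISA signal from electroweak symmetry breaking would therefore be compatible with exactly SM Higgs couplings and no new particles at the weak scale.

## Appendix A: Temporal gauge modes and higher orders

The Debye masses are $m_D^2=\frac{11}6kg^2T^2$ and $m_D'^2=\frac{11}6kg'^2T^2$. The temporal modes contribute $-\frac{T}{12\pi}{\rm Tr}\,(\mathcal M^2)^{3/2}$, where $\mathcal M^2$ is the sum of the Debye and Higgs-induced mass matrices. This contribution is concave in $h^2$, because $\mathcal M^2$ is affine in $h^2$ and $t^{3/2}$ is convex. Expanding to second order in $h^2$ gives

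$$
\delta D=-\frac{k(3g^2m_D+g'^2m_D')}{16\pi T},\qquad
\delta\lambda=\frac{k^2T}{128\pi}\Big[\frac{3g^4}{m_D}+\frac{g'^4}{m_D'}+\frac{4g^2g'^2}{m_D+m_D'}\Big],
$$

which are the values used in (9).

To estimate the truncation error, take one mode with $r=m_W^2/m_D^2$. Taylor's formula and Jensen's inequality give

$$
\tfrac38r^2(1+r/3)^{-1/2}\le(1+r)^{3/2}-1-\tfrac32r\le\tfrac38r^2 .
$$

At the centre of the benchmark B bubble, $r\lesssim1.9$ for the charged modes and about twice that for the neutral sector. The effective $\delta\lambda$ is thus reduced by at most about a third. Applying this reduction to the whole bubble raises $\beta/H$ from 620 to about 750.

Two-loop gauge diagrams shift $D$ by about $\frac{51}{16}k^2g^4/16\pi^2=3.6\times10^{-3}k^2$ times a logarithm [25]. Each unit of the logarithm changes $q$ by about $0.3$. This changes $\beta/H$ by 5% for A and 16% for B. These two effects motivate the factor 1.5 quoted in Section 6.2.

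## Appendix B: Plasma force on the spectator

In the symmetric phase, the leading $s$-dependent part of the free energy is [26]

$$
F\supset\Big[\Big(\frac{43g^2}{192}+\frac{55g'^2}{576}\Big)K+\frac{5y^2}{96Z}+\frac{\lambda}{24Z^2}\Big]T^4-\frac{\mu^2T^2}{6}.
$$

The coefficient of $K$ is $0.106$. The false-vacuum energy $\epsilon$ does not depend on $s$ and exerts no force. On the plateau, the $u$-derivative of the bracket is below $0.12$ in magnitude. Equation (6) gives $|\partial_u\mu^2|<2600\ {\rm GeV}^2$ in $\mathcal R$. Hence $|\partial_uF|\lesssim0.6T^4$ for $T\ge30$ GeV.

In the broken phase, each degree of freedom contributes

$$
\frac{\partial F}{\partial\ln m^2}=\frac{\rho-3p}{2}\le\frac{m^3T}{4\pi^2}\sum_{n\ge1}\frac{K_1(nm/T)}{n}<0.033\,T^4 ,
$$

where $K_1$ is the modified Bessel function and the maximum lies near $m/T=2.3$. On the plateau the ten $W$, $Z$ and Higgs states have $|\partial_u\ln m^2|<1.5$, while fermion masses do not depend on $s$ at tree level. This gives $|\partial_uF|\lesssim0.5T^4$. Section 4.1 uses $T^4$ to allow for higher orders.

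Below 10 GeV the heavy states are Boltzmann suppressed. The Higgs mass $(2\mu^2+8Bv_z^2)^{1/2}$ stays above 41 GeV for all $u$, so its pressure is below $0.014T^4$. The $W$ and $Z$ contribute at most $0.005T^4$, and the change in the electromagnetic coupling contributes $0.011(k-1)T^4$. Their sum is the estimate $0.03T^4$ used in Section 4.2.
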